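\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PL}{\mathrm{PLo}(I)}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Supp}{Supp}

\title{SHORT PROOFS OF TAYLOR'S THEOREMS ON\\ LOCALLY SOLVABLE SUBGROUPS OF PLo(I)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taylor proved that every locally solvable subgroup of $\PL$ is countable, and that each countable ordered set $C$ gives a locally solvable subgroup $W_C$ of Thompson's group $F$ whose isomorphism type determines $C$. We give short, self-contained proofs of both theorems. To recover $C$, we write $g\preceq h$ when the centralizer of some finite set of conjugates of $h$ centralizes $g$. The classes of nontrivial elements of $W_C$ under this preorder form a copy of $C$.
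\end{abstract}

\section{Introduction}

Let $I=[0,1]$. The group $\PL$ consists of the increasing homeomorphisms of $I$ that are affine away from a finite set of {\bf breakpoints}. Those with dyadic breakpoints and with slopes in $2^{\Z}$ form {\bf Thompson's group $F$}. Bleak described the solvable subgroups of $\PL$ in \cite{geo,alg}. Taylor \cite{thesis} went on to study the {\bf locally solvable} subgroups, those in which each finite subset generates a solvable group. She showed that they are all countable, and that $F$ contains a different one for each countable order type. Abstractly, her examples $W_C$ are wreath powers of $\Z$ in the sense of P.~Hall \cite{hall}. Infinitely iterated wreath products had appeared in $F$ before, for instance in \cite{ea}.

Most of \cite{thesis} is spent on telling the groups $W_C$ apart. The argument develops presentations, normal forms and tree diagrams for finitely iterated wreath products, classifies the maps that embeddings induce on towers, and then compares two direct systems. It relies on Bleak's theorems on derived length and on controllers. Here we read $C$ directly from the abstract group $W_C$, so that no embeddings have to be analyzed. The main observation is that if the support of $h$ is an interval containing the support of $g$, then whatever commutes with $h$ and $g^{-1}hg$ also commutes with $g$. The general idea of detecting supports by centralizers is familiar from Rubin's reconstruction theorems \cite{rubin}.

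The countability proof in \cite{thesis}, which also appears in \cite{count}, has three steps: counting orbitals, counting slopes, and coding each element by finitely many points and slopes. We keep this outline and Taylor's coding. We replace the first step by labeling each orbital with a rational interval. For the second step, which Taylor takes from \cite{alg}, we give a direct argument with a conjugacy invariant of Brin and Squier \cite{bs}. The references serve only for credit, since no proof below depends on them.

\subsection{Preliminary Definitions and Background}

Functions act on the right, with $g^f=f^{-1}gf$ and $[f,g]=f^{-1}g^{-1}fg$. The one-sided slopes of $f$ at $x$ are $f'_-(x)$ and $f'_+(x)$. The {\bf support} $\Supp(f)$ is the set of points moved by $f$. Its finitely many components are open intervals, called the {\bf orbitals} of $f$, and $f$ is a {\bf one-bump function} if there is exactly one. For $G\le\PL$, we write $\mathcal O(G)$ for the set of all orbitals of elements of $G$. An interval $B$ is a {\bf block} of $G$ if each $f\in G$ satisfies $Bf=B$ or $Bf\cap B=\emptyset$. Ordered sets are totally ordered.

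We use four immediate facts.
\begin{enumerate}[label=(F\arabic*)]
\item The orbitals of $g^f$ are the images under $f$ of the orbitals of $g$. Functions with disjoint supports commute.
\item If $x$ lies in an orbital $A$ of $f$, then the sequence $xf^n$ is strictly monotone and tends to the two ends of $A$ as $n\to\pm\infty$. In particular, $f$ fixes every point of a finite $f$-invariant set.
\item If $f$ fixes a point in the closure of an open interval $B$, then $Bf$ meets $B$.
\item If $H\le\PL$ fixes a point $a$, then each element of the derived group $H'$ is the identity near $a$. Indeed, the one-sided slopes at $a$ are homomorphisms from $H$ to an abelian group.
\end{enumerate}

\begin{defn}\label{tower}
A {\bf pure fundamental tower} indexed by an ordered set $C$ is a family $(f_c)_{c\in C}$ of one-bump functions in $\PL$ whose orbitals $A_c$ satisfy
\[
A_b\subsetneq A_c\quad\text{and}\quad A_bf_c\cap A_b=\emptyset\qquad\text{whenever } b<c.
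\]
Given such a tower and a subset $S\subseteq C$, we put $W_S=\langle f_c : c\in S\rangle$.
\end{defn}

The first condition says that the tower, ordered by inclusion of orbitals, is isomorphic to $C$. The second says that $A_b$ lies in a fundamental domain of $f_c$. We can now state Taylor's two theorems.

\begin{thm}\label{countableloc}
Every locally solvable subgroup of $\PL$ is countable.
\end{thm}

\begin{thm}\label{main}
Every countable ordered set $C$ indexes a pure fundamental tower in $F$, and the group $W_C$ generated by this tower is locally solvable. For any two pure fundamental towers, indexed by $C$ and $D$, the groups $W_C$ and $W_D$ are isomorphic if and only if $C$ and $D$ are order isomorphic.
\end{thm}

Both proofs use the next two lemmas. The second part of the first is standard; see \cite{bs}.

\begin{lem}\label{commute}
Let $f,g\in\PL$.
\begin{enumerate}[label=(\arabic*)]
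\item If $f$ and $g$ preserve a closed set $M$ and commute on it, then $f$ fixes the ends of every orbital of $g$ that meets $M$.
\item If $f$ and $g$ commute and $A$ is an orbital of $g$, then $Af=A$. If in addition $f$ fixes one point of $A$, then it fixes all of them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $S=M\cap\Supp(g)$ is $f$-invariant, hence so is $\overline S\setminus S$. By (F2), the latter is the set of ends of the orbitals of $g$ that meet $M$. It is finite, so $f$ fixes it pointwise.

(2) Taking $M=I$ gives $Af=A$. By symmetry $g$ fixes the ends of the orbitals of $f$, so none of these ends lies in $A$. Thus $\Supp(f)$ contains $A$ or misses it.
\end{proof}

The next lemma follows from work of Bleak \cite{geo,min}. We prove it directly.

\begin{lem}\label{block}
If $G\le\PL$ is locally solvable, then every member of $\mathcal O(G)$ is a block of $G$.
\end{lem}

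\begin{proof}
Suppose that $f,g\in G$, that $B$ is an orbital of $g$, and that $Bf$ meets $B$ but differs from it. Then $f$ moves an end $b$ of $B$. After replacing $f$ by $f^{-1}$ if necessary, we have $bf\in B$. Let $H=\langle f,g\rangle$, let $M$ be the closure of the orbit $bH$, and let $N$ be the last term of the derived series of $H$ that acts nontrivially on $M$. The elements of $N$ commute on $M$.

Since $N$ is normal in $H$, some element of $N$ moves $b$. Let $K$ be its orbital containing $b$. For $h\in H$, the interval $Kh$ is an orbital of an element of $N$ and meets $M$, so $N$ fixes its ends by Lemma~\ref{commute}(1). Hence none of the intervals $Kh$ contains an end of another, which means that $K$ is a block of $H$.

As $g$ fixes $b\in K$, we get $Kg=K$. Since $K$ meets $B$, (F2) gives $B\subseteq K$. Then $bf\in K\cap Kf$, so $Kf=K$ too. Thus $H$ fixes the ends of $K$, and by (F4) no element of $H'$ has $K$ as an orbital. Therefore $N=H$, so $f$ and $g$ commute on $M$. But $B$ meets $M$ at $bf$, so $f$ fixes $b$ by Lemma~\ref{commute}(1). This is a contradiction.
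\end{proof}

\section{Countability}

By Lemma~\ref{block}, Theorem~\ref{countableloc} is a consequence of the following.

\begin{thm}\label{countable}
Let $G\le\PL$. If every member of $\mathcal O(G)$ is a block of $G$, then $G$ is countable.
\end{thm}

Fix such a group $G$. We count its orbitals first and its slopes second.

\begin{lem}\label{orbitals}
The group $G$ has only countably many orbitals $A\in\mathcal O(G)$.
\end{lem}

\begin{proof}
For each $A\in\mathcal O(G)$, choose $f_A\in G$ with orbital $A$, and an interval $R_A\subseteq A$ with rational ends such that $R_Af_A$ meets $R_A$. Suppose $R_A=R_B$. Then $Bf_A$ meets the block $B$, so $f_A$ fixes the ends of $B$, and hence $A$ contains no end of $B$. Likewise $B$ contains no end of $A$. Since $A$ and $B$ meet, $A=B$.
\end{proof}

Let $E$ be the set of left ends of members of $\mathcal O(G)$. It is countable and $G$-invariant.

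\begin{lem}\label{slopes}
For each $a\in E$, the set $\{g'_+(a) : g\in G\}$ is countable.
\end{lem}

\begin{proof}
The stabilizer $H$ of $a$ has countable index in $G$, because $aG\subseteq E$. By the chain rule it suffices to count the slopes of elements of $H$. Let $A=(a,d)$ be an orbital of some $f\in G$. Then $f\in H$, and $H$ preserves the block $A$ by (F3).

If $h\in H$ fixes a point $x\in A$, then $h'_+(a)=1$. Otherwise $h$ would have an orbital $(a,y)$ with $y\in A$, and its image $(a,yf)$ would show that it is not a block. So for any one point $x\in A$, the slope $h'_+(a)$ of $h\in H$ is determined by $xh$. It is therefore enough to find a nonempty countable $H$-invariant subset of $A$.

If $A\cap E$ is nonempty, it will do. Suppose it is empty. For $h\in H$, the commutator $[f,h]$ is the identity near $a$ and has no orbital beginning in $A$. So $f$ and $h$ commute on $A$. For $x\in A$ and $g\in G$, put
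\[
j_g(x)=\log g'_+(x)-\log g'_-(x),\qquad J(x)=\sum_{n\in\Z}j_f(xf^n).
\]
Each $j_g$ vanishes off a finite set. The chain rule, applied to $fh=hf$ on $A$, gives
\[
j_f(x)+j_h(xf)=j_h(x)+j_f(xh).
\]
Replace $x$ by $xf^n$ and sum over $n$. The terms in $j_h$ cancel, leaving $J(x)=J(xh)$. Hence $\{x\in A: J(x)\ne0\}$ is $H$-invariant. It is countable, since it lies in the $\langle f\rangle$-orbits of the breakpoints of $f$. It is nonempty, since one of $f'_+(a)$ and $f'_-(d)$ is above $1$ and the other is below $1$, so that
\[
\sum_{x\in A}j_f(x)=\log f'_-(d)-\log f'_+(a)\ne0.\qedhere
\]
\end{proof}

The last step is a condensed form of Taylor's argument with bouncepoints.

\begin{proof}[Proof of Theorem~\ref{countable}]
Assign to $g\in G$ the finite set
\[
P(g)=\{(x,g'_+(x)) : x\in E,\text{ and $x$ is $0$ or a breakpoint of $g$}\}.
\]
By Lemmas~\ref{orbitals} and~\ref{slopes}, only countably many such sets occur. Given $f\ne g$ in $G$, let $x$ be the largest point such that $f=g$ on $[0,x]$. Then $f'_+(x)\neq g'_+(x)$, so an orbital of $fg^{-1}$ begins at $x$, and $x\in E$. Also, $x$ is $0$ or a breakpoint of one of the two functions, say $f$. Then $(x,f'_+(x))$ lies in $P(f)$ but not in $P(g)$. Thus $P$ is injective.
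\end{proof}

\begin{rmk}
Two orbitals form a {\bf transition chain} if they meet and neither contains the other. Taylor also states countability for groups without transition chains, which by \cite{bbh} are exactly the locally solvable subgroups. This version follows directly from Theorem~\ref{countable} as well. If an orbital $B=(b,d)$ of $g$ is not a block, then up to reflection there is an $f$ in the group with $b<bf<d$. If $df>d$, then $B$ and $Bf$ form a transition chain. If $df<d$, then $f$ fixes a point of $B$, so $B$ and the orbital of $f$ containing $b$ form one. If $df=d$, then $g^fg^{-1}$ moves $bf$ and is the identity near $d$, so its orbital containing $bf$ forms one with $Bf$.
\end{rmk}

\section{Constructing Locally Solvable Groups}

This section proves all of Theorem~\ref{main} except that $W_C$ determines $C$. The construction is a variant of the one in \cite[Section~4]{thesis}.

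\begin{thm}\label{construction}
Every countable ordered set $C$ indexes a pure fundamental tower in $F$. For any pure fundamental tower indexed by $C$, the group $W_C$ is locally solvable, and its isomorphism type depends only on the order type of $C$.
\end{thm}

We need the usual way of recognizing a restricted wreath product; compare \cite{ea,thesis}.

\begin{lem}\label{wreath}
Let $(f_c)_{c\in C}$ be a pure fundamental tower. Let $S\subseteq C$ be finite with largest element $m$, and let $R=S\setminus\{m\}$. Then $W_S=W_R\wr\langle f_m\rangle$. Each $h\in W_S$ either has support $A_m$, or is a product of conjugates of elements of $W_R$ with pairwise disjoint supports.
\end{lem}

\begin{proof}
This is clear if $R$ is empty. Otherwise $W_R$ is supported in $U=A_{\max R}$. Put $f=f_m$. Since $f$ is increasing and $Uf\cap U=\emptyset$, the intervals $Uf^i\subseteq A_m$, for $i\in\Z$, are pairwise disjoint. So the groups $W_R^{f^i}$ generate their direct sum $K$, and $f$ shifts the summands. Every $h\in W_S$ is then $kf^n$ with $k\in K$ and $n\in\Z$. If $n=0$, then $h$ is a product of the stated kind. If $n\ne0$, then $h$ carries each $Uf^i$ to $Uf^{i+n}$ and agrees with $f^n$ elsewhere, so its support is $A_m$. In particular $h\neq1$ in this case, so $W_S=K\rtimes\langle f\rangle$.
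\end{proof}

\begin{proof}[Proof of Theorem~\ref{construction}]
Going through an enumeration of $C$, choose dyadic numbers $0<p_c<q_c<1/2$ such that $q_c<p_b$ whenever $b<c$. There is always room, because the finitely many intervals $[p_c,q_c]$ already chosen leave open gaps between them and on both sides. Let $A_c=(p_c,1-p_c)$, and take a dyadic $\varepsilon>0$ with $3\varepsilon<|A_c|$. Consider the element of $F$ that is the identity off $A_c$ and has slopes $2,1,1/2$ on consecutive pieces of $A_c$ of lengths $\varepsilon$, $|A_c|-3\varepsilon$, $2\varepsilon$. It moves every point of $A_c$ to the right. Let $f_c$ be a power of it with $q_cf_c\ge1-q_c$. Then $f_c$ moves $(q_c,1-q_c)$ off itself, and this interval contains $A_b$ for every $b<c$. So $(f_c)$ is a pure fundamental tower.

Now take any pure fundamental tower indexed by $C$. By Lemma~\ref{wreath} and induction, for finite $S\subseteq C$ the group $W_S$ is the iterated wreath product $(\cdots(\Z\wr\Z)\wr\cdots)\wr\Z$ whose successive factors are generated by the $f_c$, $c\in S$, in increasing order. These groups are solvable and $W_C$ is their directed union, so $W_C$ is locally solvable. If $(g_d)_{d\in D}$ is a second such tower and $\sigma\colon C\to D$ is an order isomorphism, then $f_c\mapsto g_{\sigma(c)}$ extends to an isomorphism $W_S\to W_{\sigma(S)}$ for each finite $S$. The union of these maps is an isomorphism $W_C\to W_D$.
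\end{proof}

\section{Non-Isomorphism Results}

We recover $C$ by means of a relation that makes sense in every group.

\begin{defn}
For elements $g,h$ of a group $G$, write $g\preceq h$ if there is a finite set $X$ of conjugates of $h$ such that every element of $G$ that centralizes $X$ commutes with $g$. Write $g\sim h$ if $g\preceq h$ and $h\preceq g$.
\end{defn}

By taking unions and conjugates of the sets $X$, we see that $\{g : g\preceq h\}$ is a normal subgroup containing $h$, and that $\preceq$ is transitive. So $\sim$ is an equivalence relation under which conjugate elements are equivalent, and $\preceq$ partially orders the set
\[
L(G)=(G\setminus\{1\})/{\sim}.
\]
An isomorphism of groups $G\to H$ induces an isomorphism of posets $L(G)\to L(H)$.

\begin{thm}\label{recover}
For every pure fundamental tower $(f_c)_{c\in C}$, the map sending $c$ to the class of $f_c$ is an order isomorphism from $C$ onto $L(W_C)$.
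\end{thm}

We prove this in three lemmas, with $\preceq$ always taken in $W_C$.

\begin{lem}\label{support}
Let $g,h\in W_C$. If $h$ is a one-bump function with orbital $A$ and $\Supp(g)\subseteq A$, then $g\preceq h$.
\end{lem}

\begin{proof}
Suppose $z$ commutes with $h$ and $h^g$. Then $z$ and $gzg^{-1}$ both commute with $h$, and hence so does $k=z^{-1}gzg^{-1}$. By Lemma~\ref{commute}(2) we have $Az=A$. So $k=g^zg^{-1}$ is supported in $A$, and by (F4) it is the identity near the ends of $A$. Applying Lemma~\ref{commute}(2) to $k$ and $h$ gives $k=1$. Thus $z$ commutes with $g$.
\end{proof}

\begin{lem}\label{strict}
If $b<c$, then $f_b\preceq f_c$ and $f_c\not\preceq f_b$.
\end{lem}

\begin{proof}
The first claim is a case of Lemma~\ref{support}. For the second, let $X$ be a finite set of conjugates of $f_b$. Their supports are translates of $A_b$ under $W_C$. Since $W_C$ is locally solvable, distinct translates are disjoint by Lemma~\ref{block}. There are infinitely many translates $A_bf_c^n$, so one of them misses the support of every member of $X$. The corresponding conjugate $f_c^{-n}f_bf_c^n$ centralizes $X$. It does not commute with $f_c$, because $f_c$ moves its support off itself.
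\end{proof}

\begin{lem}\label{onto}
Every nontrivial $h\in W_C$ satisfies $h\sim f_c$ for some $c\in C$.
\end{lem}

\begin{proof}
We induct on the size of a finite set $S$ with $h\in W_S$. As $h\neq 1$, the set $S$ is nonempty; let $m=\max S$. If $\Supp(h)=A_m$, then $h\sim f_m$ by two applications of Lemma~\ref{support}.

Otherwise, Lemma~\ref{wreath} gives $h=k_1\cdots k_r$, where the $k_i$ have disjoint supports and are conjugates of nontrivial elements of $W_{S\setminus\{m\}}$. By induction $k_i\sim f_{c_i}$ for some $c_i\in C$. Renumber so that $c_1$ is the largest of these. Then $k_i\preceq k_1$ for all $i$ by Lemma~\ref{strict}, and so $h\preceq k_1$. Conversely, $k_1$ agrees with $h$ on some of the orbitals of $h$ and is the identity elsewhere. An element commuting with $h$ preserves each orbital of $h$ by Lemma~\ref{commute}(2), so it commutes with $k_1$. Hence $k_1\preceq h$, and $h\sim k_1\sim f_{c_1}$.
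\end{proof}

\begin{proof}[Proof of Theorems~\ref{recover} and~\ref{main}]
The map in Theorem~\ref{recover} is an order embedding by Lemma~\ref{strict}, and it is onto by Lemma~\ref{onto}. Consequently $W_C\cong W_D$ implies $C\cong L(W_C)\cong L(W_D)\cong D$. The rest of Theorem~\ref{main} is Theorem~\ref{construction}.
\end{proof}

Letting $C$ run through the countable ordinals, we obtain Taylor's corollary.

\begin{cor}
The locally solvable subgroups of $F$ fall into uncountably many isomorphism classes.
\end{cor}

\end{document}
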